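# Optimal compactness thresholds for the spanning tree distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia and Tucker-Foltz proved that the spanning tree distribution prefers one redistricting plan to another whenever the second has at least $\lambda$ times as many cut edges. For planar graphs with degrees at most $k_1$ and face lengths at most $k_2$, their $\lambda$ is asymptotic to $k_1\log(2k_2)$. For simple graphs we show that the optimal value is
$$(1+o(1))\,\frac{k_1}{2\log k_1}\operatorname{arccosh}\frac{k_2}{2}\qquad(k_1\to\infty).$$
We also lower their constant for all $k_1,k_2\ge3$ and remove the planarity assumption. For square grids, where their constant is $7.23$, we show that the optimal constant is $1.3232\ldots$.

## 1. Introduction

Graphs are finite, connected and loopless, and logarithms are natural. For $m\ge2$, an *$m$-plan* $P$ of $G$ is a partition of $V(G)$ into $m$ *districts*, each inducing a connected subgraph. It is *balanced* if the districts have equal size. Let $b=b(P)$ be the number of *cut edges*, that is, edges joining different districts.

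Let $\tau$ count spanning trees, and let $\operatorname{sp}(P)$ be the product of $\tau$ over the districts. The *spanning tree distribution* $\mu$ gives each balanced $m$-plan probability proportional to $\operatorname{sp}(P)$. Define the *cost*
$$W(P)=\log\frac{\tau(G)}{\operatorname{sp}(P)},\qquad\text{so that}\qquad \frac{\mu(P_1)}{\mu(P_2)}=e^{W(P_2)-W(P_1)}.$$

A bridgeless plane graph is *$(k_1,k_2)$-bounded* if all vertices but one have degree at most $k_1$, and all faces but the outer face $f_0$ have length at most $k_2$. We assume $k_1,k_2\ge3$. Put
$$\rho=\frac{k_2+\sqrt{k_2^2-4}}2<k_2,\qquad \beta=\frac{4\mathsf C}{\pi}=1.1662\ldots,\qquad \gamma=\log(1+\sqrt2)=0.8813\ldots,$$
where $\mathsf C$ is Catalan's constant. Thus $\log\rho=\operatorname{arccosh}(k_2/2)$.

### Previous results

The main theorem of Procaccia and Tucker-Foltz [1, Theorem 3.1] is as follows. On a $(k_1,k_2)$-bounded graph, for $\alpha\ge1$ and $\varepsilon>0$, we have $\mu(P_1)\ge\alpha\mu(P_2)$ whenever
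$$b(P_1)\ge\frac{m-1}{\varepsilon}\qquad\text{and}\qquad \frac{b(P_2)}{b(P_1)}\ge\frac{\log(2k_2\alpha)}{\log\frac{k_1}{k_1-1}}+\varepsilon. \tag{1}$$

For a class $\mathcal G$ of graphs, define the *threshold* $\Lambda_m(\mathcal G)$ as the infimum of all $\lambda>0$ with the following property. There is a $b_0$ such that, for all balanced $m$-plans $P_1,P_2$ of any $G\in\mathcal G$,
$$b(P_1)\ge b_0\ \text{ and }\ b(P_2)\ge\lambda\, b(P_1)\quad\Longrightarrow\quad\mu(P_1)\ge\mu(P_2).$$
So (1) gives $\Lambda_m\le\log(2k_2)/\log\frac{k_1}{k_1-1}$. I know of no later improvement for general planar graphs.

More is known for the $n\times n$ grid, for plans whose districts have no holes. Tapp's lower bound on tree counts [2], applied to each district, gives $W\le\beta b+O(n)$. Zhang's recent hull inequality [3, §3], applied to each district, gives $W\ge(\gamma-o(1))b$ for balanced plans. These bounds can be combined to give the constant $\beta/\gamma$ for such plans when $b/n\to\infty$. That range excludes the most compact plans, which have $b=O(n)$.

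### New results

Let $\mathcal S(k_1,k_2)$ be the class of simple $(k_1,k_2)$-bounded graphs in which every vertex has degree at most $k_1$. This is the natural class for redistricting: adjacency graphs are simple, and [1] notes that the exceptional vertex has no meaning in that application.

**Theorem 1 (the asymptotically optimal threshold).**

(a) There is an absolute constant $C$ such that every $m$-plan of a simple planar graph of maximum degree at most $k$ satisfies
$$W\ge\frac{2\log k-C\sqrt{\log k}}{k}\,b-2(m-1).$$

(b) As $k_1\to\infty$, uniformly in $k_2\ge3$ and $m\ge2$,
$$\Lambda_m(\mathcal S(k_1,k_2))=(1+o(1))\,\frac{k_1}{2\log k_1}\log\rho.$$

This improves (1) by an unbounded factor and determines the leading constant. The logarithmic gain is impossible if parallel edges are allowed (see the end of §5). The next theorem is not asymptotic and covers the whole class of [1].

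**Theorem 2 (all parameters).**

(a) Every $m$-plan of a $(k_1,k_2)$-bounded graph has $W\le b\log\rho$. Consequently
$$\frac{\mu(P_1)}{\mu(P_2)}\ge\Big(\frac{k_1}{k_1-1}\Big)^{b(P_2)-m+1}\rho^{-b(P_1)},$$
and the theorem of [1] holds with $\rho$ in place of $2k_2$ in (1). On $\mathcal S(k_1,k_2)$, the ratio $\frac{k_1}{k_1-1}$ can also be replaced by $\frac{k_1+1}{k_1-1}$.

(b) Let $G$ be any graph, planar or not, whose real cycle space is spanned by cycles of length at most $k_2$. Then $W\le(b-m+1)\log k_2$. If all vertices but one have degree at most $k_1$, the theorem of [1] holds with $k_2$ in place of $2k_2$.

A *hole-free grid graph* is a bridgeless connected subgraph of $\mathbb Z^2$ whose bounded faces are unit squares.

**Theorem 3 (exact thresholds for grids).**

(a) Every $m$-plan of a hole-free grid graph has $W\ge\gamma b-O(m\log(b+1))$.

(b) Every $m$-plan of the $n\times n$ grid has $W\le\beta b+O(\sqrt b\,\log(b+1)+m\log n)$.

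(c) For every $m\ge2$, the threshold is $\beta/\gamma$ for square grids and $\log(2+\sqrt3)/\gamma$ for hole-free grid graphs.

Compared with the consequences of [2, 3] described above, Theorem 3 covers plans with $b=O(n)$, districts that surround other districts, and host graphs of arbitrary shape. It also proves optimality.

| Class | Bound from [1] | This paper |
|---|---|---|
| $\mathcal S(k_1,k_2)$, $k_1\to\infty$ | $\sim k_1\log(2k_2)$ | $\sim\frac{k_1\log\rho}{2\log k_1}$, optimal |
| $\mathcal S(6,4)$ | $11.41$ | at most $3.92$ |
| all $(4,4)$-bounded graphs | $7.23$ | at most $4.58$ |
| hole-free grid graphs | $7.23$ | $1.4942\ldots$, optimal |
| square grids | $7.23$ | $1.3232\ldots$, optimal |

None of our inequalities for $W$ requires balance, while the examples proving optimality are exactly balanced. The exact value of $\Lambda_m(\mathcal S(k_1,k_2))$ for fixed $k_1$ is not determined here.

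All our upper bounds on thresholds use the same observation. If $c_1b-o(b)\le W\le c_2b+o(b)$ uniformly on a class, with $c_1>0$, then $\Lambda_m\le c_2/c_1$. Indeed, if $b(P_2)\ge\lambda b(P_1)$ for a fixed $\lambda>c_2/c_1$ and $b(P_1)$ is large, then $\mu(P_1)/\mu(P_2)$ is exponentially large in $b(P_2)$.

## 2. Preliminaries

We use standard facts about electrical networks and spanning trees [4, Chapters 2 and 4]. Edges have unit resistance, the *energy* of a flow is the sum of its squared values, and $R_H$ denotes effective resistance in $H$. For a new edge $uv$,
$$\frac{\tau(H+uv)}{\tau(H)}=1+R_H(u,v)=\frac1{1-R_{H+uv}(u,v)}. \tag{2}$$
We also use Fischer's inequality: the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. A subscript on a matrix denotes a principal submatrix, unless stated otherwise.

**The cost as a determinant.** Given a plan, *keep* $m-1$ cut edges that link the districts in a tree, as in [1]. Let $S$ be the set of the other $t=b-m+1$ cut edges, and let $H=G-S$. Then $\tau(H)=\operatorname{sp}(P)$. So $W$ can be computed by adding the edges of $S$ to $H$ in any order, each *costing* the logarithm of (2).

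For $x\in\mathbb R^S$, let $x^{\mathsf T}Qx$ be the least energy of a circulation on $G$ that equals $x$ on $S$. Thomson's principle gives $Q=I+D^{\mathsf T}\Delta^{-1}D$, where $\Delta$ is the reduced Laplacian of $H$ and $D$ is the reduced incidence matrix of $S$. By the matrix-tree theorem,
$$e^W=\frac{\det(\Delta+DD^{\mathsf T})}{\det\Delta}=\det Q. \tag{3}$$
In particular, adding vertices and edges inside districts cannot increase $W$.

**The dual forest.** Suppose $G$ is plane and bridgeless. Since $G-S$ is connected, the dual edges $S^*$ form a forest in $G^*$. No face has exactly one cut edge on its boundary. Hence every leaf of $S^*$ is an endpoint of the dual of a kept edge. So $S^*$ has at most $2(m-1)$ leaves and at most $m-1$ components.

Root each component, at $f_0$ if it contains $f_0$. Split $S^*$ into at most $2(m-1)$ edge-disjoint paths directed away from the roots, each ending at a leaf. We call these the *branches*. Only the first vertex of a branch can be $f_0$.

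**Ladders.** Suppose we add *rungs* between two pendant paths, in outward order, with a total of $k_2-2$ path edges between consecutive rungs. Let rung $j$ multiply the tree count by $d_j\ge1$. By (2) and the series law, $d_{j+1}=k_2-1/d_j$. This map is a contraction on $[k_2-1,k_2]$ with fixed point $\rho$. Therefore
$$\ell\text{ rungs cost at least }\ell\log\rho-O_{k_2}(1). \tag{4}$$

## 3. Proof of Theorem 2

**Lower bounds on $W$.** An edge with an endpoint of degree at most $k_1$ has effective resistance at least $1/k_1$. So (2) gives $W\ge t\log\frac{k_1}{k_1-1}$, as in [1].

Now let $uv$ be an edge of a simple graph of maximum degree at most $k_1$. The potential equal to $1$ at $u$, $0$ at $v$ and $1/2$ elsewhere has energy at most $(k_1+1)/2$. This gives the well-known bound $R(u,v)\ge2/(k_1+1)$, and so $W\ge t\log\frac{k_1+1}{k_1-1}$.

It remains to prove the two upper bounds on $W$. Let the columns of $Z$ be $t$ circulations, and let $Z'$ consist of the rows indexed by $S$. By the definition of $Q$, we have $Z'^{\mathsf T}QZ'\preceq Z^{\mathsf T}Z$. If $Z'$ is an invertible integer matrix, then $|\det Z'|\ge1$, and (3) gives
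$$e^W\le\det(Z^{\mathsf T}Z). \tag{5}$$

**Part (b).** Since $H$ is connected, restriction maps the cycle space onto $\mathbb R^S$. So we can take the columns of $Z$ to be cycles of length at most $k_2$ with independent restrictions to $S$. Hadamard's inequality bounds (5) by $k_2^t$.

**Part (a).** Let $U$ be the set of the $t$ non-root vertices of $S^*$. Take as columns the consistently oriented boundaries of the faces in $U$. Then $Z'$ is the reduced incidence matrix of a rooted forest, so it is invertible. Also $Z^{\mathsf T}Z=L_U$, where $L$ is the Laplacian of $G^*$.

The branches, without their first vertices, partition $U$. Consider one part $f_1,\dots,f_\ell$. Let $L^{(i)}$ be the submatrix on $f_1,\dots,f_i$, and put $d_i=\det L^{(i)}/\det L^{(i-1)}$. Then $d_1\le k_2$, and
$$d_{i+1}=\deg f_{i+1}-y^{\mathsf T}(L^{(i)})^{-1}y,$$
where $y_j\ge0$ counts the dual edges from $f_{i+1}$ to $f_j$. In particular $y_i\ge1$. The Green matrix $(L^{(i)})^{-1}$ has nonnegative entries, and its last diagonal entry is $1/d_i$. Thus $d_{i+1}\le k_2-1/d_i$. Comparing with the case of equality,
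$$\det L^{(\ell)}\le\frac{\rho^{\ell+1}-\rho^{-\ell-1}}{\rho-\rho^{-1}}\le\frac{\rho^\ell}{1-\rho^{-2}}\le\rho^{\ell+1/2},$$
since $\rho>2$. There are at most $2(m-1)$ branches, so Fischer's inequality gives $e^W\le\rho^{t+m-1}=\rho^b$. ∎

## 4. Proof of Theorem 1(a)

The idea is that two circulations on a plane graph define a drawing of its dual, to which the isoperimetric inequality applies. The resulting estimate is a discrete relative of the Hersch–Payne–Schiffer inequalities for Steklov eigenvalues [5]. See [6, 7] for recent Steklov eigenvalue bounds on graphs.

### 4.1 The area form

For $x,y\in\mathbb R^d$, each with coordinate sum zero, put
$$\omega(x,y)=\sum_{i<j}(x_iy_j-x_jy_i).$$
This is twice the signed area of the closed polygon with successive sides $(x_j,y_j)$.

**Lemma 4.**

(i) For any positive weights $w_j$,
$$|\omega(x,y)|\le\frac1{2\pi}\Big(\sum_j\frac1{w_j}\Big)\sum_jw_j(x_j^2+y_j^2).$$

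(ii) Let $f,g$ be circulations on a plane graph. Let $f_v,g_v$ list their outflows at $v$ in counterclockwise order. Then $\sum_v\omega(f_v,g_v)=0$.

(iii) On the zero-sum subspace of $\mathbb R^d$, the singular values of $\omega$ are $|\cot(\pi l/d)|$ for $1\le l<d$.

*Proof.* (i) The isoperimetric inequality $4\pi|\text{area}|\le\text{length}^2$ holds for the signed area of any closed polygon, by Hurwitz's Fourier proof. Apply Cauchy–Schwarz to the length.

(ii) A circulation on a plane graph is the difference, across each edge, of a function on the faces. Use the functions for $f$ and $g$ as coordinates to map each face to a point of $\mathbb R^2$. The faces around $v$ form a polygon of signed area $\omega(f_v,g_v)/2$. Each dual edge occurs in two of these polygons, in opposite directions. So all terms in the shoelace formulas cancel.

(iii) We have $\omega(x,y)=\langle x,\Sigma y\rangle$, where $(\Sigma y)_i=\sum_{j>i}y_j-\sum_{j<i}y_j$. Let $y_j=\zeta^j$ with $\zeta=e^{2\pi\mathrm il/d}\ne1$. Summing the geometric series gives
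$$\Sigma y=-\frac{\zeta+1}{\zeta-1}\,y+\text{constant}=\mathrm i\cot(\pi l/d)\,y+\text{constant}.$$
These vectors form an orthogonal basis of the complexified zero-sum subspace. ∎

### 4.2 Separating the two sides of a cut

Merge adjacent districts one pair at a time. This writes $W$ and $b$ as sums of the corresponding quantities for $m-1$ two-district plans of induced subgraphs. It therefore suffices to treat a plan $(A,B)$ with $m=2$. By enlarging $C$, we may assume that $k$ is large. Set
$$\delta=\frac1{\log k},\qquad\eta=\frac{\sqrt{\log k}}k,\qquad K=\frac k{1-\eta}+\frac5\eta=k\Big(1+O\Big(\frac1{\sqrt{\log k}}\Big)\Big).$$

Orient the cut edges from $A$ to $B$, and let $X$ be the Euclidean space of zero-sum vectors on them. For $x\in X$, let $Y_A(x)$ be the least energy of a flow inside $A$ that balances the currents $x$. Define $Y_B$ likewise. We identify quadratic forms on $X$ with symmetric operators.

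The form $Q$ in (3) is $|x|^2+Y_A(x)+Y_B(x)$, written in $b-1$ of the coordinates. In those coordinates $|x|^2$ has determinant $b$. Hence
$$e^W=b\,\det\nolimits_X(I+Y_A+Y_B).$$

For $Y\succeq0$ with eigenvalues $\lambda_j$, put $\operatorname{tr}_\delta Y=\sum_j\min(\lambda_j,\delta)$. Replace $Y_A$ and $Y_B$ by the smaller operators obtained by truncating their eigenvalues at $\delta$. The sum of these has its spectrum in $[0,2\delta]$, where $\log(1+u)\ge(1-\delta)u$. Therefore
$$W\ge(1-\delta)(\operatorname{tr}_\delta Y_A+\operatorname{tr}_\delta Y_B). \tag{6}$$

A simple planar graph is 5-degenerate. So we can assign each edge to one of its endpoints, its *owner*, with no vertex owning more than five edges. Let $S_A$ be the set of cut edges owned by vertices of $A$, and let $N=|S_A|$. We will prove
$$\operatorname{tr}_\delta Y_A\ge N\,\frac{2\log k-O(\sqrt{\log k})}k-1. \tag{7}$$
The same bound holds for $B$ with $b-N$ in place of $N$. Together with (6), these prove Theorem 1(a).

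### 4.3 Proof of (7)

The bound is trivial for $N\le1$, so assume $N\ge2$. Let $Y$ be the restriction of the form $Y_A$ to the zero-sum vectors supported on $S_A$. By Cauchy interlacing, $\operatorname{tr}_\delta Y_A\ge\operatorname{tr}_\delta Y$.

Contract $B$ to a single vertex, discarding loops, and delete the cut edges outside $S_A$. The result is a plane graph. Number $S_A$ in cyclic order around the new vertex. Given zero-sum $x,y\in\mathbb R^{S_A}$, extend them to circulations $f,g$ of least energy on this graph.

At each $v\in A$, give weight $\eta$ to the edges that $v$ owns and weight $1-\eta$ to its other edges. The reciprocals of the weights at $v$ sum to at most $K$. An edge inside $A$ receives total weight $1$ from its two ends, and an edge of $S_A$ receives weight $\eta$. Lemma 4(ii) and (i) give
$$|\omega(x,y)|\le\sum_{v\in A}|\omega(f_v,g_v)|\le\frac K{2\pi}\big(Y(x)+Y(y)+\eta|x|^2+\eta|y|^2\big). \tag{8}$$

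Let $M$ be the operator representing $\frac\pi K\omega$, with singular values $s_1\ge s_2\ge\cdots$. Suppose exactly $r$ eigenvalues of $Y$ exceed $\delta$. Let $\Pi$ be the orthogonal projection onto the span of the other eigenvectors. Apply (8) to each pair of left and right singular vectors of $\Pi M\Pi$ on that span, and sum. This gives
$$\sum_js_j(\Pi M\Pi)\le\operatorname{tr}(\Pi Y\Pi)+\eta N.$$
Since $M-\Pi M\Pi$ has rank at most $2r$, we have $s_j(\Pi M\Pi)\ge s_{j+2r}$. Hence
$$\operatorname{tr}_\delta Y+\eta N\ \ge\ r\delta+\sum_{j>2r}s_j\ \ge\ \sum_j\min(s_j,\delta/2)\ =\ \sum_{l=1}^{N-1}\phi(\pi l/N),$$
where $\phi(\theta)=\min(\frac\pi K|\cot\theta|,\frac\delta2)$. The last step is Lemma 4(iii).

The function $\phi$ is at most $\delta/2$ and has total variation $\delta$ on $[0,\pi]$. So the last sum is at least $\frac N\pi\int_0^\pi\phi-2\delta$. With $\theta_0=2\pi/(K\delta)$, the truncation has no effect on $[\theta_0,\pi/2]$, and
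$$\frac1\pi\int_0^\pi\phi\ \ge\ \frac2K\int_{\theta_0}^{\pi/2}\cot\theta\,d\theta\ \ge\ \frac2K\log\frac{K\delta}{2\pi}.$$
Substituting the values of $\delta,\eta,K$ gives (7). ∎

## 5. Proof of Theorem 1(b)

The upper bound on the threshold follows from Theorems 1(a) and 2(a). For the lower bound, we build a graph in which the polygons of Lemma 4 that carry most of the energy are nearly circles. The construction is inspired by the Hashin–Shtrikman assemblages in the theory of composite materials [8].

Fix a small $\varepsilon>0$, and let $k=k_1$ be large in terms of $\varepsilon$ alone.

### 5.1 A tiling

**Lemma 5.** The unit square can be tiled by finitely many convex polygons $C$ so that, for all $u\in\mathbb R^2$,
$$\sum_C\operatorname{per}(C)\int_{\partial C}(u\cdot\mathbf t)^2\,ds\le2\pi(1+\varepsilon)|u|^2.$$
Here $\operatorname{per}$ is the perimeter and $\mathbf t$ is the unit tangent.

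*Proof.* The left side is a quadratic form in $u$ with trace $\sum_C\operatorname{per}(C)^2$. For a regular $q$-gon, $\operatorname{per}^2/\text{area}\to4\pi$ as $q\to\infty$. By Vitali's covering theorem, finitely many disjoint regular $q$-gons inside the square cover all but an arbitrarily small area $a$.

Triangulate the remainder, and cut the triangles along a square grid of mesh $h$. The whole grid squares contribute at most $16a$ to the trace. There are $O(1/h)$ other pieces, each of perimeter at most $4h$, so they contribute $O(h)$. Choosing $q$, $a$ and $h$ in turn makes the trace at most $4\pi(1+\varepsilon)$.

Finally, take four half-size copies of this tiling, related by quarter-turns about the centre of the square. The trace is unchanged, and the form becomes a multiple of $|u|^2$. ∎

### 5.2 A graph with a cheap cut

Put $N=\lfloor k/4\rfloor$, $k'=\lceil(1-\varepsilon)k\rceil$ and $r=\lceil1/\varepsilon\rceil$. Let $n$ be a large multiple of $N$.

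Divide the rectangle $[0,n+N]\times[0,N]$ into unit squares. Each square in the bottom row is a single *cell*. Divide every other square into cells by a translate of the tiling in Lemma 5.

On the boundary of each cell $C$, mark $k'$ equally spaced points, and also every corner of a cell that lies on $\partial C$. These marks divide $\partial C$ into straight *arcs* of length at most $\operatorname{per}(C)/k'$. There are at most $k'+O_\varepsilon(1)\le k$ of them.

Build the district $A$ as follows.

1. In each cell draw a wheel, with a central *hub* and one *rim vertex* for each arc.
2. Whenever arcs of two cells overlap in a segment, join their rim vertices across that segment by $r$ paths of length two. Call these paths a *bundle*.
3. Below the rectangle draw a path $a_0a_1\cdots a_{n-1}$. Join $a_j$ to the rim vertices of the arcs in $[j,j+1]\times\{0\}$.
4. In each non-triangular bounded face, add a vertex joined to all the vertices of that face.

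The cells have finitely many shapes and sizes, so each arc overlaps $O_\varepsilon(1)$ others. A face treated in step 4 either lies within a bundle or surrounds a single marked point. Its boundary is a cycle of length $O_\varepsilon(1)$ containing no hub, and each $a_j$ lies on at most two such faces. Thus hubs have degree at most $k$, each $a_j$ has degree at most $k/4+O(1)$, and all other degrees are $O_\varepsilon(1)$.

Below $A$ draw the district $B$. It contains a path $z_0z_1\cdots z_{n/N-1}$. Below each edge $z_sz_{s+1}$, add $N$ paths of length two between its endpoints, and join consecutive midpoints. The cut edges are the *main edges* $a_jz_{\lfloor j/N\rfloor}$ for $0\le j<n$, and the *diagonals* $z_sa_{(s+1)N}$ for $0\le s<n/N-1$. Each $z_s$ has degree at most $3N+3$.

The resulting plane graph is simple and bridgeless. Its maximum degree is at most $k$, and its bounded faces are triangles.

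**Lemma 6.** The plan $(A,B)$ has $W\le\kappa b+O(k)$, where $\kappa=(2+O(\varepsilon))\frac{\log k}{k}$.

*Proof.* Keep $a_0z_0$. Add the other main edges from left to right, and then the diagonals. Each added edge closes a triangle, so it costs at most $\log3$. The main edges with $j<N$ and the diagonals therefore cost $O(k+n/k)$ in total. By (2), it suffices to show that for $j\ge N$, just before the $j$th main edge is added, there is a unit flow between its ends of energy at most $(2+O(\varepsilon))\log k/k$.

*A stream function.* Identify the plane with $\mathbb C$. Fix a smooth function $\Phi$ on the closed upper half-plane that equals $\arg(\xi)/\pi$ for $|\xi|\ge2$, equals $1$ on $(-\infty,0]$, and equals $0$ on $[1,\infty)$. Fix a smooth function $\chi$ that equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. Put
$$F(\xi)=\Phi(\xi-j)\,\chi\big((\xi-j)/N\big).$$
Writing $d=|\xi-j|$, we have
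$$|\nabla F|=O((1+d)^{-1}),\qquad|\nabla^2F|=O((1+d)^{-2}),\qquad\int|\nabla F|^2=\frac{\log N}\pi+O(1). \tag{9}$$
On the boundary of the rectangle, $F$ vanishes outside the real interval $[j-N,j+1]$.

*The flow.* Orient the boundary of each cell counterclockwise. From each hub to each of its rim vertices, send the increment of $F$ along the corresponding arc. From a rim vertex through each of its bundles, send the increment along the overlap segment, split equally among the $r$ paths. This is consistent, because the two cells orient that segment oppositely. For an arc in $[i,i+1]\times\{0\}$ with $i<n$, pass its increment on to $a_i$.

Flow is conserved except at the vertices $a_i$, and $a_i$ receives $F(i+1)-F(i)$. So $a_j$ emits one unit. It is absorbed by $a_{j-N},\dots,a_{j-1}$, in amounts $O(1/N)$ each.

Send these amounts across the corresponding main edges, which are already present. They arrive at $z_s$ or $z_{s-1}$, where $s=\lfloor j/N\rfloor$. Move the amount at $z_{s-1}$ to $z_s$, split equally among the $N$ paths of length two. These last two steps have energy $O(1/N)$.

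*The energy in $A$.* Let $\sigma$ be a segment contained in an arc of $C$. By Cauchy–Schwarz, the squared increment of $F$ along $\sigma$ is at most $\frac{\operatorname{per}(C)}{k'}\int_\sigma(\nabla F\cdot\mathbf t)^2ds$. Put
$$J=\sum_C\operatorname{per}(C)\int_{\partial C}(\nabla F\cdot\mathbf t)^2\,ds.$$
The edges at hubs then carry energy at most $J/k'$, and the bundles carry at most $(2/r)J/k'$. The edges from rim vertices to the $a_i$ carry at most $\frac4{k'}\int_{\mathbb R}|\nabla F|^2dx=O(1/k)$.

By (9), the bottom row of cells contributes $O(1)$ to $J$. On each other unit square, replace $\nabla F$ by its value at the centre and apply Lemma 5. The error is $O((1+d)^{-3})$ per square, which has bounded sum. Hence
$$J\le2\pi(1+\varepsilon)\int|\nabla F|^2+O(1)=2(1+\varepsilon)\log N+O(1).$$
The total energy is at most $(2+O(\varepsilon))\log k/k$, as required. ∎

### 5.3 Two balanced plans

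In the outer face, attach a ladder of $\ell$ faces of length $k_2$ along the edge $a_0z_0$. Precisely, start a top path at $a_0$ and a bottom path at $z_0$. Extend the top and bottom paths alternately by $k_2-2$ edges, beginning with the top. After each extension, join their ends by a rung. All new vertices have degree at most four.

Let $P_1$ consist of the top path, including $a_0$, and its complement. Let $P_2$ consist of $A$ and its complement. All four districts are connected.

For $P_1$, keep $a_0z_0$ and add the rungs first. By (4),
$$b(P_1)=\ell+O(k),\qquad W(P_1)\ge\ell\log\rho-O_{k_2}(1).$$
The plan $P_2$ has one more cut edge than $(A,B)$, namely the first edge of the top path. Added last, it costs at most $\log k_2$. So
$$W(P_2)\le\kappa\,b(P_2)+O_{k,k_2}(1).$$

To balance the plans we use *triangle strips*. A strip has vertices $v_0,\dots,v_q$, with $q\ge2$, and edges $v_iv_{i+1}$ and $v_iv_{i+2}$. Identify $v_0$ with a vertex on the outer face, and put the strip in that vertex's district. This changes neither $b$ nor $W$, and it raises one existing degree by two.

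The four parts of the common refinement of $P_1$ and $P_2$ contain, respectively, $a_0$, another vertex of the top path, $a_{n-1}$ and $z_0$. These vertices lie on the outer face and have degree at most $3k/4+O(1)$. Attach strips at them so that the four parts have equal size. Both plans are now balanced.

If $m>2$, attach one more strip at $z_0$, and divide its new vertices into $m-2$ consecutive districts of the required size. This adds the same amount to both costs, and $O(m)$ cut edges to each plan. The final graph belongs to $\mathcal S(k,k_2)$.

Fix any $\lambda<(\log\rho)/\kappa$, and let $n,\ell\to\infty$ with $b(P_2)/b(P_1)\to\lambda$. Eventually $W(P_2)<W(P_1)$. Hence $\Lambda_m\ge(\log\rho)/\kappa$. Since $\varepsilon$ was arbitrary and the required size of $k$ depended only on $\varepsilon$, Theorem 1(b) follows. ∎

**Remark (parallel edges).** Let $k_2\ge4$. Replace the graph of §5.2 by a $2\times n$ grid with every edge repeated $N$ times, cut lengthwise. Every cut edge after the first $N$ costs at most $3/N$. The argument of §5.3 then gives a threshold of at least $\frac N3\log\rho$ for large $k$. So for multigraphs the order $k_1\log k_2$ in Theorem 2 is optimal.

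## 6. Proof of Theorem 3

Let $T$ be the transfer-current matrix of $G^*$. A spanning tree of $G$ avoids $S$ exactly when its dual tree contains $S^*$. So the transfer-current theorem gives
$$e^{-W}=\det T_{S^*}. \tag{10}$$

### 6.1 Straight boundaries are cheapest

Let $T^{(\ell)}$ be the transfer-current matrix of a straight path with $\ell$ edges in $\mathbb Z^2$. By the Fourier representation of the lattice Laplacian, it is the positive definite Toeplitz matrix with symbol
$$\frac1{2\pi}\int_{-\pi}^{\pi}\frac{2-2\cos\theta}{4-2\cos\theta-2\cos\varphi}\,d\varphi=\frac{|1-e^{\mathrm i\theta}|}{\sqrt{6-2\cos\theta}}.$$
Widom's theorem [9] states that for a symbol $|1-e^{\mathrm i\theta}|^{2a}g(\theta)$, with $a>-1/2$ and $g$ smooth, periodic and positive, the $\ell\times\ell$ Toeplitz determinant is asymptotic to a positive constant times $\ell^{a^2}\exp(\frac\ell{2\pi}\int_{-\pi}^{\pi}\log g)$. The geometric mean of $6-2\cos\theta$ is $(1+\sqrt2)^2$. Hence
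$$\log\det T^{(\ell)}=-\gamma\ell+\tfrac14\log\ell+O(1). \tag{11}$$
The same rate $e^{-\gamma}=\sqrt2-1$ governs straight runs in the spanning tree trunk, by Kenyon and Wilson [10]. We show that no path is more likely than a straight one.

**Lemma 7.** If $G$ is a hole-free grid graph and $\Gamma$ is a branch with $\ell$ edges, then $\det T_\Gamma\le\det T^{(\ell)}$.

*Proof.* We first compare resistances. Let $p_s$ and $q_s$ be the $s$-step distributions of simple random walk on $\mathbb Z^2$ and on $\mathbb Z$. We use the standard identities
$$R_{\mathbb Z^2}(0,v)=\frac12\sum_{s\ge0}\big(p_s(0)-p_s(v)\big),\qquad p_s(x,y)=q_s(x+y)\,q_s(x-y).$$
If $(x,y)$ is the endpoint of a $d$-step path from the origin, then $|x\pm y|\le d$ and $x\pm y\equiv d\pmod2$. By unimodality of the binomial coefficients, $p_s(x,y)\ge p_s(d,0)$. Therefore $R_{\mathbb Z^2}(0,(x,y))\le R_{\mathbb Z^2}(0,(d,0))$.

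The graph $G^*$ is obtained from the dual lattice by identifying all squares outside $G$, which can only decrease resistances. The branch $\Gamma=(v_0,\dots,v_\ell)$ lifts to a lattice path, since only $v_0$ can be $f_0$. For $0\le i<j\le\ell$, let $e_{ij}\in\mathbb R^\ell$ be the indicator vector of $\{i+1,\dots,j\}$. Then
$$e_{ij}^{\mathsf T}T_\Gamma e_{ij}=R_{G^*}(v_i,v_j)\le e_{ij}^{\mathsf T}T^{(\ell)}e_{ij}. \tag{12}$$

Next we claim that
$$(T^{(\ell)})^{-1}=\sum_{i<j}c_{ij}e_{ij}e_{ij}^{\mathsf T}\qquad\text{with all }c_{ij}\ge0. \tag{13}$$
In a finite box containing the straight path, eliminate all other vertices by a Schur complement. This gives a network on the vertices of the path, with conductances $c_{ij}\ge0$ and unchanged effective resistances. Its Dirichlet form, written in the increments along the path, has matrix $\sum c_{ij}e_{ij}e_{ij}^{\mathsf T}$. The inverse of this matrix is the transfer-current matrix of the path in the box. Now let the box grow. The cone generated by the finitely many $e_{ij}e_{ij}^{\mathsf T}$ is closed, so (13) follows.

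By (12) and (13),
$$\operatorname{tr}\big((T^{(\ell)})^{-1}T_\Gamma\big)\le\operatorname{tr}\big((T^{(\ell)})^{-1}T^{(\ell)}\big)=\ell.$$
The eigenvalues of $(T^{(\ell)})^{-1}T_\Gamma$ are nonnegative, so their product is at most $1$ by the AM–GM inequality. ∎

Apply Fischer's inequality to (10), with one block for each of the at most $2(m-1)$ branches. Lemma 7 and (11) give Theorem 3(a).

### 6.2 The upper bound on a square

Let $\Omega=\{1,\dots,n-1\}^2$ index the bounded faces. Let $U\subseteq\Omega$ consist of those that are vertices of $S^*$, and put $a=|U|\le t+m-1=b$.

Consider a Gaussian vector on $\Omega$ with covariance $(L_\Omega)^{-1}$, extended by zero at $f_0$. Its increments along $S^*$ have covariance $T_{S^*}$. Its values on $U$ are related by a linear map of determinant $\pm1$ to these increments together with its values at the roots other than $f_0$. The variance at a root is its resistance to $f_0$, which is at most $n$. Jacobi's identity, Fischer's inequality and (10) give
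$$\frac{\det L_{\Omega\setminus U}}{\det L_\Omega}=\det\big((L_\Omega)^{-1}\big)_U\le n^{m-1}e^{-W}. \tag{14}$$

We expand the determinants in closed walks, as is also done in [3]. Let $\mathcal C_j$ be the set of closed $j$-step lattice walks from the origin. For $w\in\mathcal C_j$, let $\nu(w)$ count the translates of $w$ that lie in $\Omega$ and meet $U$. The series $\log\det(I-M)=-\sum_j\operatorname{tr}(M^j)/j$ gives
$$\log\frac{\det L_\Omega}{\det L_{\Omega\setminus U}}=a\log4-\sum_{j\ge1}\frac1{j4^j}\sum_{w\in\mathcal C_j}\nu(w). \tag{15}$$
We also have $|\mathcal C_j|/4^j=O(1/j)$ and the classical evaluation
$$\log4-\sum_{j\ge1}\frac{|\mathcal C_j|}{j4^j}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\log(4-2\cos\theta-2\cos\varphi)\,d\theta\,d\varphi=\beta. \tag{16}$$

**Claim.** For $w\in\mathcal C_j$, we have $\nu(w)\ge a-O(j\sqrt a)$.

We may assume $a\ge4$. Put $q=\lfloor\sqrt a/2\rfloor$. For $s\in\{1,\dots,q\}$, divide $\Omega$ into a left region $x\le s$, a right region $x\ge n-s$, and, between them, a bottom region $y\le s$ and a top region $y>s$. Discard two kinds of points of $U$:

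- Points within distance $j$ of one of the lines $x=s$, $x=n-s$, $y=s$. By averaging, we can choose $s$ so that there are at most $3(2j+1)a/q$ of these.
- Points of the left or right region with $y\le j$ or $y\ge n-j$. There are at most $4jq$ of these.

Fix a leftmost, a rightmost, a lowest and a highest vertex of $w$. For a remaining point $v$ in the left, right, bottom or top region, translate $w$ so that the corresponding fixed vertex lands on $v$. This translate lies entirely in the region containing $v$. So it determines the region, and hence $v$. Since only $O(j\sqrt a)$ points were discarded, the claim follows.

By the claim, (16), and $\nu(w)\ge0$, the expression (15) is at most
$$\beta a+O\Big(\sum_{j\ge1}j^{-2}\min(a,j\sqrt a)\Big)=\beta a+O(\sqrt a\log(a+1)).$$
With (14), this proves Theorem 3(b).

### 6.3 The thresholds

A balanced plan of the $n\times n$ grid has $b\ge n$. Otherwise, let $r$ rows and $c$ columns contain cut edges, so that $r+c<n$. All the other rows and columns lie in a single district. That district misses at most $rc<n^2/4$ vertices, contradicting balance.

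So for fixed $m$ the error terms in parts (a) and (b) are $o(b)$. Together with Theorem 2(a) for $k_2=4$, this gives both upper bounds in part (c).

For the lower bounds we use the standard formula for the $p\times q$ grid:
$$\tau(p\times q)=\prod_{j=1}^{p-1}\frac{\sinh(q\,u(\pi j/p))}{\sinh u(\pi j/p)},\qquad u(\theta)=2\operatorname{arsinh}\sin\frac\theta2.$$
On $[0,\pi]$ the function $u$ is smooth, has mean $\beta$, and satisfies $u(0)=0$ and $u(\pi)=2\gamma$. The trapezoid rule gives $\sum_ju(\pi j/p)=\beta p-\gamma+O(1/p)$. Each factor in the product lies between $e^{(q-1)u}$ and $e^{(q-1)u}/(1-e^{-2u})$, and $-\log(1-e^{-2u(\theta)})$ is decreasing and integrable. Hence
$$\log\tau(p\times q)=\beta pq-\gamma q+O(p+q/p). \tag{17}$$

**Square grids.** Suppose that $m$ and $2v$ divide $n$, and that $0<h<n/m$. Define a balanced plan $P(v,h)$ as follows. Two districts share the bottom $2n/m$ rows. The lower one has height $n/m+h$ and $n/m-h$ on alternate groups of $v$ columns, starting with $n/m+h$. The other districts are strips of $n/m$ rows. Then
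$$b(P(v,h))=(m-1)n+2h(n/v-1).$$
Splitting the first two districts into their bases and teeth gives
$$\operatorname{sp}(P(v,h))\ge\tau(n\times\tfrac nm)^{m-2}\;\tau\big(n\times(\tfrac nm-h)\big)^2\;\tau(v\times2h)^{n/v}.$$
Equality holds for $v=1$, when the teeth are pendant paths. By (17), for fixed $m$,
$$W(P(1,h))=2\beta hn+O(n),\qquad W(P(v,h))\le\frac{2\gamma hn}v+O\Big(n+\frac{hn}{v^2}\Big).$$

Fix $\lambda>0$, put $n=2mw^3$, and let the integer $w$ tend to infinity. Take $P_1=P(1,w)$ and $P_2=P(w,\lceil\lambda w^2\rceil)$. Then
$$b(P_1)\sim2wn,\qquad b(P_2)\sim2\lambda wn,\qquad W(P_1)\sim2\beta wn,\qquad W(P_2)\le(2\gamma\lambda+o(1))wn.$$
If $\lambda<\beta/\gamma$, then eventually $\mu(P_2)>\mu(P_1)$. So the threshold is $\beta/\gamma$.

**Hole-free grid graphs.** Start from the preceding example with $m=2$. Extend the two middle rows of the square by $wn$ columns on each side, forming two ladders.

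Extend $P_2$ by giving the left ladder to the lower district and the right ladder to the upper district. It stays balanced, it has the same cut edges, and its cost does not increase. Replace $P_1$ by the horizontal bisection, which cuts both ladders lengthwise. Then $b(P_1)\sim2wn$, and (4) gives
$$W(P_1)\ge2wn\log(2+\sqrt3)-O(1).$$
So $\mu(P_2)>\mu(P_1)$ eventually, whenever $\lambda<\log(2+\sqrt3)/\gamma$.

For $m>2$, stack $m-2$ further districts of size $n\times(n/2+2w)$ on top of the square. Each adds $n$ cut edges. Keep one of them and add the others last, in order, at cost at most $\log4$ each. This changes $b$ and $W$ by only $O(n)=o(wn)$, so the conclusion is unchanged. ∎
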